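\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hS}{\hat{\mathbb{S}}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Spec}{\mathrm{Spec}\,}
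\newcommand{\dlog}{\mathrm{dlog}\,}
\newcommand{\vcd}{\mathrm{vcd}}
\newcommand{\zf}{\mathrm{dlog}\,\zeta^{\mathbb{A}^1}_{X,\varphi}}

\begin{document}
\title{Rationality of $\mathrm{dlog}$ $\A^1$-zeta functions of arbitrary endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu proved that the dlog $\A^1$-zeta function of the Frobenius of a smooth proper scheme over a finite field is rational, and that it can fail to be dlog rational. We prove rationality for every endomorphism of a smooth proper scheme over any field of characteristic $2$ or of virtual $2$-cohomological dimension at most $3$. This includes all finite, local and global fields. Over an arbitrary field we prove rationality modulo the torsion in the fourth power of the fundamental ideal, and we reduce the full statement to a finiteness conjecture for Chow groups. Over finite fields we determine exactly when the function is dlog rational.
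\end{abstract}
\maketitle

\section{Introduction}
Let $\varphi$ be an endomorphism of a smooth proper scheme $X$ over a field $k$. The Lefschetz numbers of the iterates of $\varphi$ are traces on finite-dimensional cohomology groups, so they satisfy a linear recurrence. For the Frobenius, this is the rationality of the Weil zeta function $\zeta_X$. In the stable motivic homotopy category $\SH(k)$ the object $\Sigma^\infty_+X$ is dualizable, and Morel showed that the endomorphisms of the unit form the Grothendieck--Witt ring $\GW(k)$. So each Lefschetz number is the rank of a class $\Tr(\varphi^m)\in\GW(k)$. Bilu, Ho, Srinivasan, Vogt and Wickelgren \cite{BHSVW} collected these classes in the series
\[
\zf=\sum_{m\geq1}\Tr(\varphi^m)\,t^{m-1}\in\GW(k)[[t]].
\]

\begin{definition}
Let $R$ be a commutative ring. A series in $R[[t]]$ is \emph{rational} if it equals $U/V$ with $U\in R[t]$ and $V\in1+tR[t]$. Following \cite{BHSVW}, it is \emph{dlog rational} if it is an $R$-linear combination of series $V'/V$ with $V\in 1+tR[t]$.
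\end{definition}

By \cite{BHSVW}, $\zf$ is dlog rational when $X$ is projective and has a simple cellular structure. Hu \cite{Hu} treated all smooth proper $X$ in the case where $k$ is finite and $\varphi$ is the Frobenius. He proved that the series is rational, and he found elliptic curves for which it is not dlog rational.

Hu's proof starts from an expression for $\Tr(\varphi^m)$ in terms of point counts, which comes from Hoyois' trace formula \cite{Hoy}. For other endomorphisms the action on cohomology does not determine the trace. For instance, $z\mapsto az$ acts trivially on the cohomology of $\PP^1$, and its trace is $1+\langle-a\rangle$. We study the two questions that remain.

\begin{problem}\label{prob}
\begin{enumerate}
\item[(i)] Is $\zf$ rational for all $k$, $X$ and $\varphi$?
\item[(ii)] Over a finite field, for which $X$ and $\varphi$ is it dlog rational?
\end{enumerate}
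\end{problem}

Let $I\subset\GW(k)$ be the kernel of the rank, and let $I^4_{\mathrm{tors}}$ be the torsion subgroup of $I^4$.

\begin{theorem}\label{thm-main}
Let $\varphi$ be any endomorphism of a smooth proper scheme $X$ over a field $k$.
\begin{enumerate}
\item[(i)] The series $\zf$ is rational over $\GW(k)/I^4_{\mathrm{tors}}$.
\item[(ii)] It is rational over $\GW(k)$ if $\mathrm{char}\,k=2$ or $\vcd_2(k)\leq3$.
\item[(iii)] It is rational over $\GW(k)$, for any $k$, if $X$ has pure dimension $n$ and the graphs of the iterates of $\varphi$ are linearly dependent in $\CH^n(X\times X)/2$.
\end{enumerate}
In each case the denominator can be chosen in $1+t\Z[t]$.
\end{theorem}

Part (ii) applies to all finite, local and global fields, and to function fields of curves over them. It also applies to function fields of real or complex threefolds. In characteristic $\neq2$, parts (i) and (ii) hold for every endomorphism of every dualizable object of $\SH(k)$.

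\begin{theorem}\label{thm-dlog}
Let $k=\F_q$ with $q$ odd. Then $\zf$ is dlog rational if and only if $\Tr(\varphi^{2m})$ and $\Tr(\varphi^{4m})$ have the same determinant in $k^\times/k^{\times2}$ for all $m\geq1$.

If $\varphi$ is the Frobenius, this holds if and only if $X$ has an even number of closed points of degree $4j$ for every $j\geq1$. It is enough to check this for $j$ at most the sum of the Betti numbers of $X$.
\end{theorem}

For even $q$ we have $\GW(\F_q)=\Z$, and the series is always dlog rational by Lemma \ref{lem-rank}. So Problem \ref{prob}(ii) is solved. We do not solve Problem \ref{prob}(i) completely: the case $\mathrm{char}\,k\neq2$, $\vcd_2(k)\geq4$ remains open. By Theorem \ref{thm-main}(iii), a counterexample would disprove the conjecture that Chow groups of regular schemes of finite type over $\Z$ are finitely generated (Example \ref{ex-chow}).

The difficulty lies in the torsion of $\GW(k)$. In characteristic $\neq2$ we detect it in the \'etale sphere spectrum, using Bachmann's rigidity theorem \cite{Bac21}. We show that this sphere detects $\GW(k)/I^4$ (Theorem \ref{thm-detect}). The exponent $4$ reflects the relations $\eta^3\neq0$ and $\eta^4=0$ in topology, whose \'etale analogues were studied by Mattis and Tubach \cite{MT}. We then use the standard fact that maps which vanish locally raise the descent filtration. Rosenschon and Sawant \cite{RS} used this fact in a similar way for \'etale Chow correspondences. In characteristic $2$ we use coherent cohomology instead, through Kato's embedding of the Witt ring into $k\otimes_{k^2}k$ \cite{Kat}.

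\section*{Notations}
We write $\one$ for the unit of $\SH(k)$, $X$ for $\Sigma^\infty_+X$, and $k^s$ for a separable closure of $k$. We put $\vcd_2(k)=\mathrm{cd}_2(k(\sqrt{-1}))$ and $\dlog V=V'/V$. The ideal $I$ maps isomorphically to the fundamental ideal of the Witt ring $W(k)$.

A monic polynomial $P=\sum p_iT^i$ \emph{annihilates} a sequence $(s_m)$ if $\sum_ip_is_{m+i}=0$ for all $m$. The generating series of the sequence is then rational, with denominator $t^{\deg P}P(1/t)$. Multiples of $P$ also annihilate the sequence.

\section{Rationality and linear recurrences}
Theorem \ref{thm-main} is deduced from the following three statements, which are proved in Section \ref{sec-proof}.

\begin{theorem}\label{thm-A}
Let $\mathrm{char}\,k\neq2$, and let $\varphi$ be an endomorphism of a dualizable object $M$ of $\SH(k)$. There is a monic $P\in\Z[T]$ such that $\Tr(P(\varphi)\varphi^m)\in I^4_{\mathrm{tors}}$ for all $m\geq0$.
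\end{theorem}

\begin{theorem}\label{thm-B}
Let $\mathrm{char}\,k\neq2$, and let $X$ and $\varphi$ be as in Theorem \ref{thm-main}(iii). Then some monic $P\in\Z[T]$ annihilates the sequence $\Tr(\varphi^m)$.
\end{theorem}

\begin{theorem}\label{thm-C}
Let $\mathrm{char}\,k=2$, and let $\varphi$ be an endomorphism of a smooth proper $k$-scheme $X$. Then the sequence of Witt classes of $\Tr(\varphi^m)$ is eventually periodic.
\end{theorem}

In characteristic $\neq2$ we will use the following fact:
\begin{equation}\label{eq-tf}
I^c\ \text{is torsion-free for}\ c>\vcd_2(k).
\end{equation}
Indeed, $I^c(k(\sqrt{-1}))=0$ by the Milnor conjecture \cite{OVV} and the Arason--Pfister theorem, and this implies that $I^c(k)$ is torsion-free \cite[\S35]{EKM}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
In characteristic $\neq2$, use Theorems \ref{thm-A} and \ref{thm-B} and (\ref{eq-tf}). In characteristic $2$, use Theorem \ref{thm-C}, Lemma \ref{lem-rank} for the ranks, and the injectivity of $\GW(k)\to\Z\times W(k)$.
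\end{proof}

\begin{example}\label{ex-chow}
The pair $(X,\varphi)$ comes from a pair $(X_0,\varphi_0)$ over a finitely generated field. The hypothesis of Theorem \ref{thm-main}(iii) holds whenever $\CH^n(X_0\times X_0)/2$ is finite. For curves this follows from the Mordell--Weil theorem and the theorem of the base. In general the group is a quotient of a Chow group of a regular scheme of finite type over $\Z$, so its finiteness is predicted by the motivic form of Bass' conjecture.

The hypothesis also holds for projective homogeneous varieties. Over $\bar k$ their rings of correspondences are finitely generated abelian groups, and a correspondence that vanishes over $\bar k$ is nilpotent \cite{CGM}.
\end{example}

\section{A criterion for dlog rationality}
Let $q$ be odd, let $u\in\F_q^\times$ be a non-square, and put $\varepsilon=\langle u\rangle-1$. Then $\GW(\F_q)=\Z[\varepsilon]/(2\varepsilon,\varepsilon^2)$, and $n+e\varepsilon$ has rank $n$ and determinant $u^e$. The next proposition is a form of Cartier's description of logarithmic differentials. The case $m=1$ of condition (c) is the obstruction used in \cite[\S3]{Hu}.

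\begin{proposition}\label{prop-crit}
A series $\sum_{m\geq1}(n_m+e_m\varepsilon)t^{m-1}$, with $n_m\in\Z$ and $e_m\in\F_2$, is dlog rational if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $\sum n_mt^{m-1}=\dlog(A/B)$ for some $A,B\in1+t\Z[t]$;
\item[(b)] the sequence $(e_m)$ is eventually periodic;
\item[(c)] $e_{2m}=e_{4m}$ for all $m\geq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $A\in1+t\Z[t]$ with reduction $\bar A$, and $D\in t\F_2[t]$, we have
\[
\dlog(A+\varepsilon D)=\dlog A+\varepsilon(D/\bar A)',\qquad \varepsilon\,\dlog(A+\varepsilon D)=\varepsilon\,\dlog\bar A.
\]
So the series is dlog rational if and only if (a) holds and
\begin{equation}\label{eq-gv}
\sum e_mt^{m-1}=g'+\dlog v\quad\text{for some }g,v\in\F_2(t)\text{ with }g(0)=0,\ v(0)=1.
\end{equation}

Suppose that (\ref{eq-gv}) holds. Then (b) is clear. The coefficient $s_m\in\F_2$ of $t^{m-1}$ in $\dlog v$ is the sum of the $m$-th powers of the reciprocal zeros and poles of $v$. Hence $s_{2m}=s_m^2=s_m$. Since $g'$ involves only even powers of $t$, we get $e_{2m}=s_{2m}=s_{4m}=e_{4m}$.

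Conversely, suppose that (b) and (c) hold, and put $f_m=e_{2m}$. Then $f_{2m}=f_m$. Let $d$ be the odd part of an eventual period of $(f_m)$. For $j$ large,
\[
f_{m+d}=f_{2^jm+2^jd}=f_{2^jm}=f_m\qquad(m\geq1).
\]
So $f_m=\sum_{\xi^d=1}c_\xi\xi^m$ with unique $c_\xi\in\overline{\F}_2$. The identities $f_{2m}=f_m=f_m^2$ give $c_\xi=c_{\xi^2}=c_\xi^2$. Thus $c_\xi\in\{0,1\}$, the polynomial $v=\prod(1-\xi t)^{c_\xi}$ lies in $\F_2[t]$, and $\dlog v=\sum f_mt^{m-1}$. By (c), the rational series $w=\sum(e_m-f_m)t^{m-1}$ involves only even powers of $t$. Hence $w=(tw)'$, which gives (\ref{eq-gv}).
\end{proof}

Now let $\varphi$ be the Frobenius, write $\Tr(\varphi^m)=n_m+e_m\varepsilon$, and let $a_i$ be the number of closed points of $X$ of degree $i$. By Hoyois' formula, as evaluated in \cite[\S1]{BHSVW},
\begin{equation}\label{eq-em}
e_m\equiv\sum_{i\mid m,\ i\ \mathrm{even}}a_i\pmod2.
\end{equation}
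The following closed formula gives a short proof of the rationality theorem of \cite{Hu}.

\begin{proposition}\label{prop-formula}
For the Frobenius we have
\[
\sum_{m\geq1}e_mt^m\equiv\frac12\left(\frac{\zeta_X(t)\,\zeta_X(-t)}{\zeta_X(t^2)}-1\right)\pmod 2.
\]
\end{proposition}
\begin{proof}
From $\zeta_X=\prod_i(1-t^i)^{-a_i}$ we get
\[
\frac{\zeta_X(t)\zeta_X(-t)}{\zeta_X(t^2)}=\prod_{i\ \mathrm{even}}\Big(1+\frac{2t^i}{1-t^i}\Big)^{a_i}\equiv1+2\sum_{i\ \mathrm{even}}\frac{a_it^i}{1-t^i}\pmod4.
\]
Now compare with (\ref{eq-em}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dlog}]
For any $\varphi$, condition (a) holds by Lemma \ref{lem-rank} and condition (b) by Theorem \ref{thm-main}(ii). So the first assertion follows from Proposition \ref{prop-crit}.

For the Frobenius, (\ref{eq-em}) gives
\[
e_{4m}-e_{2m}\equiv\sum_{j\mid m,\ m/j\ \mathrm{odd}}a_{4j}\pmod 2.
\]
This system is unitriangular. So, for each $b$, the left side vanishes for all $m\leq b$ if and only if $a_{4j}$ is even for all $j\leq b$.

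Write $\zeta_X=A/B$ in lowest terms with $A,B\in1+t\Z[t]$, and take $b=\deg A+\deg B$. This is at most the sum of the Betti numbers. The quotient in Proposition \ref{prop-formula} is a quotient of two polynomials of degree $b$ in $x=t^2$. If $D\in1+x\Z[x]$ is its denominator, then $D(x)\sum e_{2m}x^m$ is a polynomial of degree at most $b$ over $\F_2$. Hence the reduction $\chi\in\F_2[T]$ of $T^bD(1/T)$ annihilates $(e_{2m})_{m\geq1}$. Since $\chi(T)^2=\chi(T^2)$, it also annihilates $(e_{4m})_{m\geq1}$. So the difference of the two sequences vanishes as soon as its first $b$ terms do.
\end{proof}

\begin{example}
The Frobenius of $\Spec\F_{q^4}$ already gives a series that is not dlog rational. Hu's curve $y^2=x^3+2x$ over $\F_5$ has $20$ points over $\F_{25}$ and $640$ points over $\F_{625}$. So $a_4=155$, which recovers his counterexample.
\end{example}

\section{Rank and signatures}
In this section $k$ is any field and $\varphi$ is an endomorphism of a dualizable object $M$ of $\SH(k)$.

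\begin{lemma}\label{lem-rank}
Let $n_m$ be the rank of $\Tr(\varphi^m)$. Then $\sum_{m\geq1}n_mt^{m-1}=\dlog(A/B)$ for some $A,B\in1+t\Z[t]$.
\end{lemma}
\begin{proof}
Let $\ell\neq\mathrm{char}\,k$ be a prime. The $\ell$-adic realization is symmetric monoidal, so $n_m$ is the trace of $\varphi^m$ on a perfect complex of $\Z_\ell$-modules. Therefore $Z=\exp(\sum n_mt^m/m)$ lies in $\Q[[t]]\cap\Q_\ell(t)\subset\Q(t)$. Write $Z=A/B$ with coprime $A,B\in1+t\Q[t]$. The reciprocal roots of $AB$ are the reciprocal poles of $\dlog Z\in\Z[[t]]$. They are algebraic integers by Fatou's lemma, so $A$ and $B$ have integer coefficients.
\end{proof}

\begin{lemma}\label{lem-P0}
There is a monic $P_0\in\Z[T]$ such that $\Tr(P_0(\varphi)\varphi^m)$ is a torsion element of $I$ for all $m\geq0$.
\end{lemma}
\begin{proof}
By Pfister's local-global principle, an element of $I$ is torsion if its signatures at all orderings of $k$ vanish. Lemma \ref{lem-rank} gives a monic integer polynomial that annihilates the ranks. It remains to find one that annihilates the signatures at all orderings at once.

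Let $\Omega$ be the profinite space of orderings of $k$, and let $\rho=[-1]$. By \cite[Theorem 35]{Bac18}, $\SH(k)[\rho^{-1}]$ is symmetric monoidally equivalent to the category of sheaves of spectra on $\Omega$. The stalk at $\alpha\in\Omega$ factors through the real closure at $\alpha$. It sends $\langle-1\rangle$ to $-1$, because $\rho(1+\langle-1\rangle)=0$. So on $\GW(k)$ it is the signature at $\alpha$.

Since $\Omega$ is profinite, dualizable sheaves are compact. Moreover, compact sheaves and maps between them are pulled back from finite quotients of $\Omega$. Hence the stalks of $(M,\varphi)$ run through finitely many pairs consisting of a finite spectrum and an endomorphism. The product of the characteristic polynomials of these endomorphisms on integral homology modulo torsion annihilates all the signatures.
\end{proof}

\section{The \'etale sphere and the fundamental ideal}
In this section $\mathrm{char}\,k\neq2$. By Bachmann's rigidity theorem \cite[Theorem 3.1]{Bac21}, $2$-complete \'etale motivic spectra over $k$ are equivalent to $2$-complete hypersheaves of spectra on the small \'etale site of $k$. We pull back to the pro-\'etale site of $k$ and complete again. This gives an exact symmetric monoidal functor
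\[
r:\SH(k)\longrightarrow\{\text{$2$-complete hypersheaves of spectra on the pro-\'etale site of $k$}\}.
\]
It sends a finite \'etale $k$-scheme to the completed suspension spectrum of the sheaf that it represents. Put $\hS=r(\one)$, and write $\Gamma$ for global sections.

We use the following consequences of \cite{BS}. The pro-\'etale topos is replete, so $\hS$ is connective, and for $j>0$ its homotopy sheaf $\pi_j$ is constant with value the $2$-primary $j$-th stable stem. Thus
\[
\pi_1=\Z/2\cdot\bar\eta,\qquad\pi_2=\Z/2\cdot\bar\eta^2,\qquad\pi_3=\Z/8\cdot\nu,\qquad\bar\eta^3=4\nu,
\]
where $\bar\eta$ is the topological Hopf map. The cohomology of these sheaves is Galois cohomology. The scheme $\Spec k^s$ is a weakly contractible cover of $\Spec k$. Evaluation on it is $t$-exact and symmetric monoidal, and commutes with $2$-completion.

For a hypersheaf $N$, let $F^j(N)$ be the image of $\pi_0\Gamma(\tau_{\geq j}N)\to\pi_0\Gamma(N)$. Here truncations are taken among all hypersheaves. This filtration has two properties.
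\begin{enumerate}
\item[(F1)] A pairing $N\otimes N'\to N''$ sends $F^i(N)\times F^j(N')$ into $F^{i+j}(N'')$.
\item[(F2)] $F^0(N)=\pi_0\Gamma(N)$, and $F^1(N)$ is the kernel of restriction to $k^s$.
\end{enumerate}
The first holds because connectivities add under tensor products. For the second, left $t$-exactness of $\Gamma$ gives $\pi_0\Gamma(\tau_{\geq0}N)=\pi_0\Gamma(N)$. A class then lies in $F^1(N)$ if and only if its image in $H^0(k,\pi_0N)$ vanishes, and this can be tested on the cover $\Spec k^s$.

Write $F^j=F^j(\hS)$. Since $F^j/F^{j+1}$ is a subquotient of $H^j(k,\pi_j)$, we have
\begin{equation}\label{eq-32}
32\,F^1\subset F^4.
\end{equation}

\begin{theorem}\label{thm-detect}
The ring homomorphism $r:\GW(k)\to\pi_0\Gamma(\hS)$ satisfies $r^{-1}(F^j)=I^j$ for $1\leq j\leq4$.
\end{theorem}
\begin{proof}
Over $k^s$ the map $r$ is the rank, followed by $\Z\subset\Z_2$. So $r^{-1}(F^1)=I$ by (F2), and $r(I^j)\subset F^j$ by (F1).

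Suppose that, for some $j\geq 1$,
\begin{equation}\label{eq-surj}
\pi_1\Gamma(\hS)\longrightarrow\pi_1\Gamma(\tau_{<j}\hS)\quad\text{is surjective.}
\end{equation}
Then $F^j=\pi_0\Gamma(\tau_{\geq j}\hS)$, and we obtain a map $\sigma_j:F^j\to H^j(k,\pi_j)$ with kernel $F^{j+1}$. These maps take products to cup products. Condition (\ref{eq-surj}) holds for $j=1$, since the target is zero. It holds for $j=2$, since the target is $H^0(k,\pi_1)$, which is generated by the image of $\bar\eta$.

We claim that $\sigma_1r$ is the determinant $I\to I/I^2\cong k^\times/k^{\times2}=H^1(k,\Z/2)$. It certainly factors through $I/I^2$. For $a\in k^\times$, the Euler characteristic of the double cover $Z=\Spec k[x]/(x^2-a)$ is its trace form $\langle2\rangle+\langle2a\rangle$, by \cite{Hoy}. Its image under $r$ is the Euler characteristic of a locally constant sheaf of two-element sets. This is pulled back, along the classifying map of $Z$, from the standard map $B\Sigma_2\to\Omega^\infty\mathbb{S}$. That map induces an isomorphism $\Sigma_2\to\pi_1\mathbb{S}$. Hence
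\[
\sigma_1r(\langle2\rangle+\langle2a\rangle-2)=(a).
\]
The element $\langle2\rangle+\langle2a\rangle-2$ has determinant $a$, so the claim follows.

Next we prove (\ref{eq-surj}) for $j=3$. There is an exact sequence
\[
H^1(k,\pi_2)\longrightarrow\pi_1\Gamma(\tau_{\leq2}\hS)\longrightarrow\pi_1\Gamma(\tau_{\leq1}\hS).
\]
The class $\bar\eta$ generates the group on the right. Every element on the left has the form $(a)\bar\eta^2$, and by the claim its image comes from $\bar\eta\cdot r(\langle a\rangle-1)\in\pi_1\Gamma(\hS)$. This gives the surjectivity.

By multiplicativity, for $j\leq3$,
\[
\sigma_jr\Big(\prod_{i=1}^j(\langle a_i\rangle-1)\Big)=(a_1)\cup\dots\cup(a_j)\cdot\bar\eta^j.
\]
So $\sigma_jr$ induces the composite
\[
I^j/I^{j+1}\xrightarrow{\ \sim\ }H^j(k,\Z/2)\xrightarrow{\ \bar\eta^j\ }H^j(k,\pi_j),
\]
whose first map is the isomorphism of the Milnor conjecture \cite{OVV}. It suffices to show that the second map is injective. For $j=1,2$ it is bijective. For $j=3$ its kernel is the cokernel of $H^2(k,\Z/8)\to H^2(k,\Z/4)$. Odd squares are congruent to $1$ modulo $8$, so $\Z/8\cong\mu_8^{\otimes2}$ and $\Z/4\cong\mu_4^{\otimes2}$ as Galois modules. By the Merkurjev--Suslin theorem \cite{MS}, the map in question is $K_2(k)/8\to K_2(k)/4$, which is surjective.
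\end{proof}

\begin{remark}
This is all that the \'etale sphere can detect in general. If $k$ has positive characteristic or contains an algebraically closed field, the motivic Hopf map $\eta$ satisfies $r(\eta)^4=0$ by \cite[\S3]{MT}. Since $I^4=\eta^4K^{MW}_4(k)$, the kernel of $r$ is then exactly $I^4$.
\end{remark}

\section{Proof of the recurrences}\label{sec-proof}

\subsection{Characteristic different from $2$}
\begin{proof}[Proof of Theorem \ref{thm-A}]
Put $\psi=r(\varphi)$, and let $E$ be the value of $r(M)$ on $k^s$. This is a dualizable $2$-complete spectrum. So $E/2$ and $\mathrm{End}(E)/2$ are finite spectra, and $\pi_0\mathrm{End}(E)$ is a finitely generated $\Z_2$-module. Let $R$ be the $\Z_2$-subalgebra generated by $\psi$ in this ring.

Choose a monic $Q\in\Z[T]$ lifting the characteristic polynomial of $\psi$ on $H_*(E;\F_2)$. In $R$, the sequence $Q(\psi)^{n!}$ converges to an idempotent. This idempotent acts as zero on $H_*(E;\F_2)$, so it is zero. Hence there are $a\geq1$ and $G\in\Z_2[T]$ such that the endomorphism
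\[
f=Q(\psi)^a-32\,G(\psi)
\]
of $r(M)$ vanishes on $E$.

Let $N$ be the sheaf of endomorphisms of $r(M)$. Its value on $k^s$ is $\mathrm{End}(E)$, because $r(M)$ is dualizable. By (F2) we have $f\in F^1(N)$. By (F1), $f^4g\in F^4(N)$ for every endomorphism $g$ of $r(M)$. The trace is a map of sheaves $N\to\hS$, so $\Tr(f^4g)\in F^4$.

Take $g=P_0(\psi)\psi^m$, with $P_0$ as in Lemma \ref{lem-P0}. Write $f^4=Q(\psi)^{4a}+32H(\psi)$ with $H\in\Z_2[T]$. The element $\Tr(H(\psi)g)$ is a $\Z_2$-linear combination of elements of $r(I)$, so it lies in $F^1$. By (\ref{eq-32}),
\[
r\Big(\Tr\big(Q(\varphi)^{4a}P_0(\varphi)\varphi^m\big)\Big)=\Tr(f^4g)-32\,\Tr(H(\psi)g)\in F^4.
\]
By Theorem \ref{thm-detect}, $\Tr(Q(\varphi)^{4a}P_0(\varphi)\varphi^m)$ lies in $I^4$. It is torsion by Lemma \ref{lem-P0}. So we can take $P=P_0Q^{4a}$.
\end{proof}

For $M=X$, the polynomial $Q$ is a lift of the characteristic polynomial of $\varphi$ on $H^*_{\text{\'et}}(X_{k^s},\F_2)$. So this cohomology governs the part of the denominator that comes from torsion.

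\begin{proof}[Proof of Theorem \ref{thm-B}]
The pair $(X,\varphi)$ and the linear relation among the graphs descend to a finitely generated field. Passing to its perfect closure is injective on $\GW$, by Springer's theorem on extensions of odd degree. So we may assume that $k$ is perfect and $\vcd_2(k)<\infty$. Fix $c>\vcd_2(k)$.

Let $H$ be the mod $2$ motivic cohomology spectrum, let $\bar H$ be the fibre of $\one\to H$, and put $N=X^\vee\otimes X$. By duality, $[\one,N\otimes H]=\CH^n(X\times X)/2$, and $\varphi^m$ maps to the class of its graph. By hypothesis there is a monic $Q\in\Z[T]$ such that $f=Q(\varphi):\one\to N$ lifts to $N\otimes\bar H$. For an endomorphism $g$ of $X$, consider the map $N^{\otimes c}\to\one$ given by $(h_1,\dots,h_c)\mapsto\Tr(h_1\cdots h_cg)$. Applying it to the $c$-th tensor power of the lift, we see that $\Tr(f^cg)$ factors as
\[
\one\longrightarrow\bar H^{\otimes c}\longrightarrow\one.
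\]

We now use Morel's homotopy $t$-structure. Both $\one$ and $H$ are connective. On $\pi_0$ the unit map is the surjection $\mathbf{K}^{MW}_*\to\mathbf{K}^M_*/2$, whose kernel is the image of
\[
(2,\eta):\pi_0(\one\oplus\mathbb{G}_m)\longrightarrow\pi_0(\one).
\]
So $\bar H$ is connective, and $\pi_0\bar H\to\pi_0\one$ has this same image. The tensor product of the heart is right exact. Therefore $\pi_0(\bar H^{\otimes c})\to\pi_0\one$ has the same image as $(2,\eta)^{\otimes c}$. Evaluating on $k$ in weight $0$ gives
\[
\Tr(f^cg)\in2^c\,\GW(k)+\sum_{i=1}^c2^{c-i}I^i.
\]
For $x\in I$ we have $2x=(1-\langle-1\rangle)x$, so $2I^i\subset I^{i+1}$ for $i\geq1$. Hence an element of rank zero in the displayed ideal lies in $I^c$. Take $g=P_0(\varphi)\varphi^m$. Then $\Tr(f^cg)$ is a torsion element of $I^c$, and it vanishes by (\ref{eq-tf}). So we can take $P=P_0Q^c$.
\end{proof}

\subsection{Characteristic $2$}
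We may assume that $k$ is finitely generated over $\F_2$. We may also assume that it is infinite, since otherwise $W(k)=\Z/2$ and Lemma \ref{lem-rank} applies.

Multiplying the components of $X$ by projective spaces gives a smooth proper scheme $X'$ of pure dimension $n\geq1$, with a projection $p:X'\to X$ and a section $s$. The endomorphism $s\varphi p$ has the same traces as $\varphi$ in all positive powers. So we assume that $X$ has pure dimension $n\geq1$. Let $w_m\in W(k)$ be the Witt class of $\Tr(\varphi^m)$.

Kato \cite{Kat} proved that, for a field $F$ of characteristic $2$, there is an injective ring homomorphism
\[
\kappa:W(F)\longrightarrow F\otimes_{F^2}F,\qquad\langle a\rangle\longmapsto a\otimes a^{-1}.
\]
On the graded pieces of the filtrations by powers of the augmentation ideals, it induces his injection $I^j/I^{j+1}\to\Omega^j_F$. Put $R_k=k\otimes_{k^2}k$.

Let $Y$ be essentially smooth over $\F_2$, and let $\cO^2\subset\cO_Y$ be the subsheaf of squares. For a line bundle $L$ on $Y$, put
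\[
\cR(L)=L\otimes_{\cO^2}L^{-1},\qquad\cR=\cR(\cO).
\]
These are locally free $\cO^2$-modules of finite rank. Let $\bW(L)$ be the twisted unramified Witt sheaf \cite{Mor}. The unramified Witt classes of a discrete valuation ring are generated by the classes $\langle u\rangle$ of units. So $\kappa$ extends to maps of sheaves
\[
\kappa:\bW(L)\longrightarrow\cR(L),\qquad w\otimes\ell\longmapsto\kappa(w)\cdot(\ell\otimes\ell^{-1}),
\]
where $\ell$ is a local generator of $L$. These maps are compatible with products and with \'etale pullback.

\begin{lemma}\label{lem-finite}
The classes $w_m$ form a finite set.
\end{lemma}
\begin{proof}
Spread $(X,\varphi)$ out to a smooth proper family over a smooth affine $\F_2$-variety $S$ with function field $k$. Let $\bar S$ be a normal projective compactification of $S$. Each $\Tr(\varphi^m)$ comes from a trace in $\SH(S)$, so $w_m$ is unramified on $S$. Thus $\kappa(w_m)\in\cR(\cO_v)$ for every prime divisor $v$ that meets $S$.

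Let $v$ be one of the finitely many other prime divisors of $\bar S$, with uniformizer $\varpi$. The group $W(k)$ is generated by the classes $\langle u\rangle$ and $\langle u\varpi\rangle$ with $u\in\cO_v^\times$. Hence $\kappa(w_m)\in\varpi^{-2}\cR(\cO_v)$. These conditions on an element of $R_k$ cut out the global sections of a coherent sheaf on the projective $\F_2$-scheme $(\bar S,\cO^2)$. That is a finite set, and $\kappa$ is injective.
\end{proof}

The sheaf $\bW$ defines a ring spectrum $H\bW$, pulled back from $\F_2$. For a vector bundle $V$ on a smooth $k$-scheme $Y$, there is a standard identification, compatible with products,
\[
[\Th_Y(-V),H\bW]=H^{\mathrm{rk}\,V}(Y,\bW(\det V^\vee)).
\]
Let $Y$ be smooth and proper of pure dimension $d$, and put $\omega=\omega_{Y/k}$. The Pontryagin--Thom map $\one\to\Th_Y(-T_Y)$ gives the pushforward $\deg:H^d(Y,\bW(\omega))\to W(k)$.

\begin{lemma}\label{lem-theta}
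If $d\geq1$, there is an $R_k$-linear map $\theta:H^d(Y,\cR(\omega))\to R_k$ such that $\theta\circ\kappa=\kappa\circ\deg$.
\end{lemma}
\begin{proof}
Let $\omega^{(2)}\subset\omega^{\otimes2}$ be the $\cO^2$-module of squares $s^{(2)}=s\otimes s$. It is the canonical sheaf of the $k^2$-scheme $(Y,\cO^2)$, so there is a Serre trace $H^d(Y,\omega^{(2)})\to k^2$.

The relative Cartier operator is a map $C:\omega\to k\otimes_{k^2}\omega^{(2)}$. It is linear over $k$ and over $\cO^2$, and commutes with \'etale pullback. In \'etale coordinates, with $dx=dx_1\wedge\dots\wedge dx_d$, it satisfies $C(x_1\cdots x_d\,dx)=(dx)^{(2)}$. Since $\omega^{-1}=\omega\otimes_{\cO^2}(\omega^{(2)})^{-1}$, we obtain a map
\[
\cR(\omega)=\omega\otimes_{\cO^2}\omega\otimes_{\cO^2}(\omega^{(2)})^{-1}\xrightarrow{\ C\otimes C\otimes1\ }R_k\otimes_{k^2}\omega^{(2)}.
\]
Let $\theta$ be the induced map on $H^d$, followed by the Serre trace.

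By the Rost--Schmid complex \cite[Chapter 5]{Mor}, $H^d(Y,\bW(\omega))$ is generated by classes supported at closed points. Let $y$ be a closed point. Since $k$ is infinite, Gabber's presentation lemma \cite[Theorem 3.1.1]{CHK} gives an open set $U\ni y$ and an \'etale map $g:U\to\A^d\subset\PP^d$ such that $g^{-1}(g(y))=\{y\}$ and $k(g(y))=k(y)$.

Excision identifies cohomology with support in $y$ and in $g(y)$, compatibly with $\kappa$ and $C$. It is also compatible with $\deg$ and with the Serre trace. Indeed, on classes supported at $y$, each of these is the counit of the adjunction $(i_!,i^!)$ for the finite morphism $i:\Spec k(y)\to\Spec k$, in the motivic and the coherent setting respectively. So it suffices to treat $Y=\PP^d$.

By duality, $H^d(\PP^d,\bW(\omega))=[\one,\PP^d\otimes H\bW]$. As $\PP^d$ is $\A^1$-connected, this is the free $W(k)$-module on the class $o$ of the origin, and $\deg o=1$. Both maps in the lemma are $W(k)$-linear, so it remains to show that $\theta\kappa(o)=1$.

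The class $o$ is the product of the boundaries of the sections $\langle x_i\rangle\otimes dx_i$ on $\mathbb{G}_m$. Thus, as a class with support in $0\in\A^d$, it is represented by the \v{C}ech cocycle $1\otimes\ell$ on $\mathbb{G}_m^d$, where $\ell=x_1\cdots x_d\,dx$. The image of this cocycle under $(C\otimes C\otimes1)\circ\kappa$ is
\[
C(\ell)\otimes C(\ell)\otimes(\ell^{(2)})^{-1}=\Big(\frac{dx}{x_1\cdots x_d}\Big)^{(2)},
\]
which has residue $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Let $Y=X\times X$, with projections $p_1$ and $p_2$. Put $L_i=p_i^*\omega_{X/k}$ and $N=X^\vee\otimes X$. By Atiyah duality \cite[\S3]{Hoy},
\[
N=\Th_Y(-p_1^*T_X),\qquad N^\vee=\Th_Y(-p_2^*T_X),
\]
and the coevaluation $\one\to N\otimes N^\vee$ is the Pontryagin--Thom map followed by the diagonal.

Consider the map $N\to\one$ given by $h\mapsto\Tr(\varphi^ah)$, and the transpose $N^\vee\to\one$ of $\varphi^b:\one\to N$. Their tensor product, composed with the coevaluation, is $\Tr(\varphi^{a+b})$. Composing the two maps with $\one\to H\bW$, we obtain classes $\gamma_a\in H^n(Y,\bW(L_1))$ and $\gamma'_b\in H^n(Y,\bW(L_2))$ with $w_{a+b}=\deg(\gamma_a\cup\gamma'_b)$. By Lemma \ref{lem-theta},
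\[
\kappa(w_{a+b})=\theta\big(\kappa(\gamma_a)\cup\kappa(\gamma'_b)\big).
\]

The $k^2$-vector space $H^n(Y,\cR(L_1))$ is finite-dimensional, because $Y$ is proper and $\cR(L_1)$ is coherent over $\cO^2$. So there is a relation $\kappa(\gamma_e)=\sum_{i<e}c_i\kappa(\gamma_i)$ with $c_i\in k^2$. It follows that
\[
\kappa(w_{e+b})=\sum_{i<e}c_i\,\kappa(w_{i+b})\qquad\text{for all }b\geq0.
\]
Since $\kappa$ is injective, each term of $(w_m)$ is a fixed function of the preceding $e$ terms. By Lemma \ref{lem-finite} the sequence takes finitely many values. Hence it is eventually periodic.
\end{proof}

\end{document}
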